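# Majority dynamos from one greedy colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Lyuu proved two upper bounds on irreversible dynamic monopolies: $kn/(k+1)$ for digraphs with threshold fraction $k/(k+1)$, and $\lceil n/2\rceil$ for connected graphs under strict majority. We derive both, in a few lines each, from one greedy colouring. The proofs use only the pigeonhole principle and give deterministic linear-time algorithms.

## 1. The theorems

Throughout, $G=(V,E)$ is a digraph with $n$ vertices and $m$ arcs. It has no loops or parallel arcs, and every in-degree $d(v)$ is positive. Opposite arcs are allowed. An undirected graph is regarded as a digraph with both orientations of each edge.

Initially a set $S$ of *seeds* is active. Another vertex becomes active when enough of its in-neighbours are active, and it then stays active. "Enough" means:

- at least $\rho\,d(v)$ under the *$\rho$-rule*;
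- at least $d(v)/2$ under *simple majority*;
- more than $d(v)/2$ under *strict majority*.

The set $S$ is a *dynamo* (irreversible dynamic monopoly) if every vertex eventually becomes active. The rules are monotone, so it suffices to exhibit one order in which the non-seeds can be activated.

The following are the main theorems of Chang and Lyuu [4], with their polynomial running time replaced by linear time.

**Theorem A.** *For every digraph $G$ and every integer $k\ge1$, a dynamo of size at most $kn/(k+1)$ for the $\frac{k}{k+1}$-rule can be found deterministically in time $O(n+m)$.*

Taking $k=1$ gives the bound $\lfloor n/2\rfloor$ for simple majority. Taking $k=2$ gives $\lfloor 2n/3\rfloor$ for strict majority, since $2d(v)/3>d(v)/2$.

**Theorem B.** *For every connected undirected graph $G$, a strict-majority dynamo of size at most $\lceil n/2\rceil$ can be found deterministically in time $O(n+m)$.*

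## 2. Earlier proofs and what is new

**The original proofs.** Both proofs in [4] use local search. For Theorem A, a partition into $k+1$ classes is improved until the complement of every class is a dynamo. For Theorem B, a locally maximum cut is modified until at most one component of its two sides consists entirely of tied vertices. This takes eight lemmas and a potential function combining cut size with distances.

**The simplest earlier proof of Theorem A** that I know is due to Ackerman, Ben-Zwi and Wolfovitz [1]. Given integer thresholds $t(v)$, they order the vertices at random and seed those with fewer than $t(v)$ earlier in-neighbours. The expected number of seeds is $\sum_v t(v)/(d(v)+1)$, and a rounding estimate then gives the size bound. A deterministic algorithm needs a further argument, such as derandomisation; see also the algorithm in [5]. This bound does not give Theorem B, since it equals $2n/3$ on a cycle under strict majority.

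**The simplest earlier complete proof of Theorem B** that I know is due to Khoshkhah, Soltani and Zaker [7]. For a vertex ordering, let $f(v)$ be the number of later neighbours of $v$ minus the number of earlier ones. Both $\{f\ge0\}$ and $\{f\le0\}$ are dynamos, so the work is to find an ordering in which $f$ vanishes at most once. They do this by induction with a strengthened hypothesis: the signs of $f$ are sorted, and the possible zero can be prescribed. The inductive step deletes a vertex, recurses on every component, and interleaves the resulting orderings. They also obtain $n/2$ when some degree is odd.

In [8] the same authors extend this to strongly connected digraphs, and prove the bound $\lfloor n/2\rfloor$ for digraphs without opposite arcs. Auletta, Ferraioli and Greco [2] prove a related theorem for reversible majority dynamics.

A shorter argument in the arXiv version of [13, Theorem 1] uses the two sets above for an *arbitrary* ordering. It overlooks the zeros of $f$: for a path in its natural order, both sets have $n-1$ vertices.

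**What is new.** The contribution is a single direct proof of both theorems. It needs no local search, potential function, randomness or recursion on components. No special ordering has to be built: any ordering works for Theorem A, and breadth-first order works for Theorem B. Ties, the main difficulty of Theorem B in [4] and [7], are ruled out by one strict inequality.

**Credit for the ingredients.** Choosing the least frequent colour is the classical greedy step for maximum cut. Kreutzer, Oum, Seymour, van der Zypen and Wood [9] use it for majority colourings of digraphs. Colouring towards a root, so that every other vertex still has an uncoloured neighbour, is the device in Lovász's proof of Brooks' theorem [10]. It is also standard for partitions into degenerate subgraphs (see [3, 11]), and such subgraphs are dual to dynamos [12]. Seeding all but one class of a partition is already in [4]. I have not found these ingredients combined to prove Theorems A and B. The proof below relies on no cited result.

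## 3. The proof

Take an ordering $v_1,\dots,v_n$ of $V$ and $q$ colours.

> Colour $v_n,v_{n-1},\dots,v_1$ in turn, giving each vertex a colour that occurs least often among its already coloured in-neighbours.

Let $\ell(v)$ be the number of in-neighbours of $v$ that are later than $v$, that is, have larger index.

**Lemma.** *Let $C$ be a set of vertices of one colour. Seed $V\setminus C$, and switch on the vertices of $C$ in order of increasing index. When its turn comes, each $v\in C$ has at most $\ell(v)/q$ inactive in-neighbours.*

*Proof.* An inactive in-neighbour is later than $v$ and has the colour of $v$. That colour was chosen as a rarest of the $q$ colours among the $\ell(v)$ later in-neighbours. ∎

**Proof of Theorem A.** Use any ordering and $q=k+1$. Let $C$ be a largest colour class, so $|V\setminus C|\le kn/(k+1)$. At its turn, each $v\in C$ has at most
$$\frac{\ell(v)}{k+1}\le\frac{d(v)}{k+1}$$
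inactive in-neighbours, so the $\frac{k}{k+1}$-rule activates it. Hence $V\setminus C$ is a dynamo. ∎

**Proof of Theorem B.** Order the vertices by nondecreasing distance from any vertex $v_1$, and use $q=2$. Let $C$ be a largest colour class within $\{v_2,\dots,v_n\}$, so
$$|V\setminus C|\le n-\lceil (n-1)/2\rceil=\lceil n/2\rceil .$$
Each $v\in C$ has an earlier neighbour, so at its turn it has at most
$$\frac{\ell(v)}2<\frac{d(v)}2$$
inactive neighbours, and strict majority activates it. Hence $V\setminus C$ is a dynamo. ∎

**Running time.** Breadth-first search gives the ordering for Theorem B. To colour $v$, it suffices to count occurrences of the first $\min\{q,\ell(v)+1\}$ colours, because among any $\ell(v)+1$ colours one is absent. This takes time $O(1+d(v))$. The total is $O(n+m)$, independently of $k$.

This completes the proof of both theorems.

## 4. Two extensions

The same argument gives one statement that covers both strict-majority bounds. A *source component* is a strongly connected component that no arc enters from outside.

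**Proposition.** *Let $s$ be the number of source components of $G$ in which every in-degree is even. Then $G$ has a strict-majority dynamo of size at most $\lfloor (n+s)/2\rfloor$.*

*Proof.* Choose a root in each source component, of odd in-degree where possible. Let $R$ be the set of the $s$ roots of even in-degree. Every vertex is reachable from a root. Order $V$ by distance from the set of all roots, and use $q=2$.

For $v\notin R$, either $\ell(v)<d(v)$ or $d(v)$ is odd. In both cases $\lfloor \ell(v)/2\rfloor<d(v)/2$. Apply the Lemma to a largest colour class $C$ within $V\setminus R$. Then $V\setminus C$ is a dynamo of size at most $n-\lceil (n-s)/2\rceil=\lfloor (n+s)/2\rfloor$. ∎

For strongly connected digraphs this gives $\lceil n/2\rceil$, and $\lfloor n/2\rfloor$ if some in-degree is odd, recovering those results of [7, 8]. Each component counted by $s$ has at least three vertices, so $s\le n/3$ and the bound $2n/3$ follows again. The complete graph $K_a$ with $a\ge2$ needs $\lceil a/2\rceil$ seeds, so the Proposition is exact on every disjoint union of such graphs.

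**Weights.** Suppose the arcs have positive weights and the rules refer to fractions of the total incoming weight. Replace each count of in-neighbours in Section 3 by the total weight of the corresponding arcs. The proofs of Theorems A and B are unchanged. In particular, the weighted bound stated in [13] holds for connected undirected graphs with positive weights.

## Appendix: the inapproximability result

Chang and Lyuu also prove a hardness result, independent of Theorems A and B. I include a short proof for completeness. The reduction is theirs, with two auxiliary vertices and a parity check removed, and I claim no new idea here.

The only external input, as in [4], is Feige's theorem [6] in the following form. For fixed $\varepsilon>0$, a polynomial-time $(1-\varepsilon)\ln n$-approximation for minimum dominating set, on $n$-vertex graphs without isolated vertices, implies $\mathrm{NP}\subseteq\mathrm{TIME}(n^{O(\ln\ln n)})$.

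**Theorem C [4].** *Fix $0<\varepsilon<1/2$ and either majority rule. A polynomial-time $(\frac12-\varepsilon)\ln N$-approximation for minimum dynamo, on $N$-vertex bipartite graphs of diameter at most $8$, implies the same inclusion.*

*Proof.* Let $G$ be an undirected graph without isolated vertices, with domination number $\gamma$ and closed neighbourhoods $\Gamma[v]$. Build a graph $H$ as follows.

- Take vertices $z_1,z_2$, and vertices $a_v,b_v$ for each $v\in V$.
- Join $a_u$ to $b_v$ whenever $u\in\Gamma[v]$.
- For each $v$, attach a set $X_v$ of $d(v)$ leaves to $a_v$.
- For each $v$, add a set $Y_v$ of $d(v)$ vertices, each joined to $b_v$, $z_1$ and $z_2$.

Then $H$ is bipartite, with the $a_v$ and the $Y_v$ on one side. Every vertex is within distance $4$ of $z_1$, and $N\le 2n^2+2\le3n^2$. Both $a_v$ and $b_v$ have degree $2d(v)+1$, so they need $d(v)+1$ active neighbours under either rule.

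If $D$ dominates $G$, the seeds $\{a_u:u\in D\}\cup\{z_1,z_2\}$ activate in turn all $Y_v$, all $b_v$, all $a_v$ and all $X_v$. So $H$ has a dynamo of size $\gamma+2$.

Conversely, given a dynamo $S$, let $D$ be the set of $u$ such that $S$ meets $\{a_u,b_u\}\cup X_u$. Then $|D|\le|S|$. If $D$ missed some $\Gamma[v]$, then $S$ would miss
$$F=\{b_v\}\cup\bigcup_{u\in\Gamma[v]}\bigl(\{a_u\}\cup X_u\bigr).$$
Every vertex of $F$ has more than half of its neighbours in $F$, so none could be the first in $F$ to become active. Hence $D$ dominates $G$.

The assumed algorithm therefore yields a dominating set of size at most
$$(\tfrac12-\varepsilon)\ln(3n^2)\,(\gamma+2)\le(1-2\varepsilon)(\ln n+1)(\gamma+2).$$
Since $n\ge\gamma$, this is at most $(1-\varepsilon)\gamma\ln n$ once $\gamma$ exceeds a constant $c=c(\varepsilon)$. The case $\gamma\le c$ is solved exactly by first trying all sets of size at most $c$. Feige's theorem now applies. ∎
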